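\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Generic shades of hyperbolicity for Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bessa, Rocha and Torres proved that a Hamiltonian system is Anosov if it is $C^2$-robustly topologically stable, shadowable or expansive, or if it robustly has the weak specification property. We remove the robustness hypothesis for typical systems with at least three degrees of freedom. On a $C^2$-open and dense set, each of the first three properties is equivalent to being Anosov, and on a residual set so is the fourth. With two degrees of freedom we obtain the open and dense statement for expansiveness, the residual one for topological stability, and a weaker one for shadowing.
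\end{abstract}

\maketitle

{\footnotesize\noindent\textbf{Keywords:} Hamiltonian flow, shadowing, topological stability, expansiveness, specification, blender.

\noindent\textbf{Mathematics Subject Classification:} 37C20, 37C50, 37D20, 37D30.}

\section{Introduction and a guide to the main results}

A Hamiltonian on a symplectic manifold of dimension $2n$ defines a flow on each regular energy hypersurface. If this flow is Anosov, it is topologically stable, expansive and shadowable. If it is also mixing, it has the specification property. Bessa, Rocha and Torres \cite{BRT} called these four properties \emph{shades of hyperbolicity}. They proved that a system is Anosov when one of the shades is shared by \emph{all} $C^2$-nearby systems. This leaves room for a shade to be dense, or even typical, in an open set of non-Anosov systems. Our purpose is to exclude this.

For \emph{shadowing}, the question is the Hamiltonian form of the conjecture of Abdenur and D\'iaz \cite{AD} that generic shadowable diffeomorphisms are hyperbolic. Bessa, Lee and Wen \cite{BLW} proved the volume-preserving version, for diffeomorphisms in dimension at least three and flows in dimension at least four. Open sets without shadowing appear in \cite{AD,BDT}. These results use hyperbolic periodic orbits of different indices, which a Hamiltonian flow cannot have.

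For \emph{specification}, the generic results of \cite{BLW} and the open and dense results of Sumi, Varandas and Yamamoto \cite{SVY} also rest on a change of index. The substitute in \cite[Lemma 6.3]{BRT} treats an orbit that stays near a partially elliptic closed orbit as lying on its strong stable manifold. This can fail, because of the centre directions, so that argument does not yield a generic theorem.

For \emph{expansiveness}, the residual statement is known for conservative systems, including area-preserving maps \cite{BLW}. Artigue, Carvalho and Cueto \cite{ACC} recently obtained an open and dense statement among all surface diffeomorphisms, using sinks and sources. What is new here for expansiveness is openness in the Hamiltonian class. For \emph{topological stability} we know of no Hamiltonian result beyond \cite{BRT}.

Our main result (\textit{Theorem~\ref{t1}}) concerns $n\ge3$. Arbitrarily near any non-Anosov system there is an open set in which no system is topologically stable, shadowable or expansive, and in which weak specification is meagre. The obstruction is a folded unstable manifold passing through a blender. This mechanism for robust tangencies is due to Bonatti and D\'iaz \cite{BD2}. Symplectic blenders and tangencies were built from product systems by Nassiri and Pujals \cite{NP} and by Barrientos and Raibekas \cite{BaR}. We show that such a configuration appears near \emph{every} non-Anosov system, and that the signed distance from the fold to the stable leaves fills an interval. Specification needs a further construction, which exploits the periods along a segment of parabolic closed orbits.

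For $n=2$ we obtain less (\textit{Theorem~\ref{t2}}). In particular, we do not decide whether generic shadowing or weak specification implies the Anosov property there. The restriction may well be necessary: in view of Moreira's theorem \cite{Mo}, it is conjectured in \cite{BLW} that generic non-Anosov area-preserving maps \emph{have} both properties.

\section{Hamiltonian systems}

\subsection{The framework}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n\ge4$, with a Riemannian distance $d$. A \emph{system} is a triple $(H,e,\E)$, where $H\in C^2(M,\R)$ and $\E$ is a connected component of $H^{-1}(e)$ without critical points. We usually denote it by $H$, and its flow on $\E$ by $X_H^t$. Nearby systems are obtained by changing $H$ slightly in the $C^2$-topology, changing $e$ slightly, and continuing $\E$. The space of systems is locally an open subset of $C^2(M,\R)\times\R$, so it is a Baire space in which smooth systems are dense.

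A system is \emph{Anosov} if $\E$ is a hyperbolic set. A closed orbit is \emph{$1$-elliptic} if exactly two of its $2n-2$ multipliers have modulus one, and they are not real. Both conditions are open. We quote two results. The second is used only for $n=2$.

\begin{theorem}[{\cite{N,BRT0}; see \cite[Theorem 2 and Lemma 6.6]{BRT}}]\label{ell}
Every non-Anosov system is a limit of systems with a $1$-elliptic closed orbit.
\end{theorem}

\begin{theorem}\label{gen}
Each of the following holds for a dense set of systems.
\begin{enumerate}
\item The stable and unstable manifolds of hyperbolic closed orbits are transverse in $\E$ \cite{R}.
\item The transverse homoclinic orbits of each hyperbolic closed orbit are dense in $\E$ \cite[Theorem 3 and its proof]{BFRV}.
\end{enumerate}
\end{theorem}

\subsection{Sections and branches}
A \emph{section} of a smooth system is a small $(2n-2)$-disc $\Sigma\subset\E$ transverse to the flow, with Darboux coordinates $z$. Extend it to a transverse hypersurface $\widehat\Sigma\subset M$, and extend $z$ to be constant along the characteristics of $\widehat\Sigma$. For every nearby system, $z$ is then a Darboux coordinate on $\widehat\Sigma\cap\E$, which we still call $\Sigma$.

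A \emph{branch} is a map $F(z)=X_H^{\tau(z)}(z)$ from an open subset of $\Sigma$ to $\Sigma$, with $\tau>0$ continuous. It need not be a first return. Branches are symplectic. On compact sets they persist and depend $C^1$-continuously on the system.

\begin{lemma}[Tracking]\label{track}
Let $F_i\colon D_i\to\Sigma$ be finitely many branches of $H_0$, let $K_i\subset D_i$ be compact, and let $\eta>0$. There are $\eps>0$ and a neighbourhood $\U$ of $H_0$ such that the following holds for $H,H'\in\U$. Suppose that the points $z_j=X_H^{t_j}(z)$, with $j$ in an interval of integers, satisfy $z_j\in K_{i_j}$ and $z_{j+1}=F^H_{i_j}(z_j)$. Suppose also that
\[
d\big(X_H^t(z),X_{H'}^{\alpha(t)}(z')\big)\le\eps
\]
on the corresponding time interval, with $\alpha$ continuous. Then the orbit of $z'$ crosses $\Sigma$, at times within $\eta$ of $\alpha(t_j)$, at points $z_j'$ with $|z_j'-z_j|<\eta$ and $z_{j+1}'=F^{H'}_{i_j}(z_j')$.
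\end{lemma}

\begin{proof}
A short flow time takes $X_{H'}^{\alpha(t_j)}(z')$ to a unique point $z_j'\in\Sigma$ near $z_j$. The intervals $[t_j,t_{j+1}]$ have bounded length. On each of them, the points of the orbit of $z'$ at the times $\alpha(t)$ and $\alpha(t_j)+t-t_j$ are therefore both close to $X_H^t(z)$. The difference of these times is continuous and starts at $0$. Since the flow has no zeros, the difference cannot reach a small fixed value when $\eps$ and $\U$ are small. Taking $t=t_{j+1}$ gives the claim.
\end{proof}

\section{Shade properties}

We use the definitions of \cite{BRT}.

A system is \emph{topologically stable} if for each $\eps>0$ there is $\delta>0$ with the following property. Whenever $(H',e',\E')$ is a continuation with $\|H'-H\|_{C^1}<\delta$ and $|e'-e|<\delta$, there is a continuous surjection $h\colon\E'\to\E$, $\eps$-close to the identity, with $h(X_{H'}^t(z))=X_H^{\tau(z,t)}(h(z))$. Here $\tau$ is continuous and each $\tau(z,\cdot)$ is an increasing homeomorphism of $\R$ fixing $0$.

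A \emph{$(\delta,T)$-pseudo-orbit} is a bi-infinite concatenation of orbit arcs of duration at least $T$, with jumps smaller than $\delta$. A system is \emph{shadowable} if for each $\eps>0$ there are $\delta,T>0$ such that every $(\delta,T)$-pseudo-orbit stays $\eps$-close to a reparametrized orbit. In \cite{BRT} the reparametrization also satisfies $|\alpha(t)/t-1|<\eps$. Our obstructions do not need this restriction.

A system is \emph{expansive} if for each $\eps>0$ there is $\delta>0$ such that, if $d(X_H^t(z),X_H^{\alpha(t)}(z'))\le\delta$ for all $t$, with $\alpha$ continuous and $\alpha(0)=0$, then $z'=X_H^s(z)$ for some $|s|\le\eps$.

A system has \emph{weak specification} if for each $\eps>0$ there is $K$ such that any two orbit arcs, placed on compact time intervals at least $K$ apart, are $\eps$-followed by one orbit, without reparametrization.

\section{Statement of the results}

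\begin{maintheorem}\label{t1}
Let $n\ge3$. Every neighbourhood of a non-Anosov system contains a non-empty open set $\U$ such that:
\begin{enumerate}
\item[(a)] no system in $\U$ is shadowable, topologically stable or expansive;
\item[(b)] the systems in $\U$ with weak specification form a meagre set.
\end{enumerate}
\end{maintheorem}

Thus, in Theorem 1 of \cite{BRT}, ``all nearby systems'' can be weakened as follows.

\begin{maincorollary}
Let $n\ge3$. A system is Anosov if, in some neighbourhood of it, a dense set of systems are shadowable, topologically stable or expansive. The same is true if a residual set of systems in the neighbourhood have at least one of the four shades.
\end{maincorollary}

\begin{maincorollary}\label{c2}
Let $n\ge3$. On an open and dense set of systems,
\[
\text{Anosov}\iff\text{shadowable}\iff\text{topologically stable}\iff\text{expansive}.
\]
On a residual set these are also equivalent to weak specification.
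\end{maincorollary}

For Corollary~\ref{c2}, take the union of the set of Anosov systems and all the sets $\U$. A locally meagre set is meagre, so this gives the implications towards the Anosov property. The converses are classical. For specification one uses that generic Anosov systems have closed orbits with incommensurable periods, and so are mixing; see \cite{BFRV} and \cite[\S18.3]{KH}.

The first equivalences cannot hold for all systems. Indeed, there are smooth area-preserving maps that are conjugate to Anosov maps but have a non-hyperbolic fixed point \cite{L}. Multiply one by a symplectic Anosov map and suspend. The result is a shadowable and expansive energy level in the product of the mapping torus with a circle.

\begin{maintheorem}\label{t2}
Let $n=2$ and $\delta>0$. Every neighbourhood of a non-Anosov system contains a non-empty open set $\U$ such that:
\begin{enumerate}
\item[(a)] no system in $\U$ is expansive;
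\item[(b)] the topologically stable systems in $\U$ form a meagre set;
\item[(c)] for every $(H,e,\E)\in\U$, the continuation of $\E$ to some energy $e'$ of $H$, with $|e'-e|<\delta$, is not shadowable.
\end{enumerate}
\end{maintheorem}

By (c), for $n=2$ it suffices to assume shadowing at all nearby energies for a dense set of nearby Hamiltonians. We do not know whether ``meagre'' can be replaced by ``nowhere dense'' in either theorem.

\section{Perturbation lemmas}

Let $H$ be smooth. A short flow box ending at $\widehat\Sigma$ has coordinates $(t,h,z)$ in which $H=e+h$ and $\omega=dt\wedge dh+\omega_\Sigma$. Let $G(\theta,z)$, $0\le\theta\le1$, be a small smooth Hamiltonian with compact support in $\Sigma$ and time-one map $g$. Put
\begin{equation}\label{ins}
H'=H+\chi(h)\,\beta'(t)\,G(\beta(t),z),
\end{equation}
where $\chi$ is a cut-off equal to $1$ near $0$, and $\beta$ increases from $0$ to $1$ inside the box. On $\{H'=e\}$ we have $\dot t=1$. So an orbit that would have arrived at $z\in\Sigma$ now arrives at $g(z)$, at the same time. We say that $g$ is \emph{inserted}, and call $\|G\|_{C^2}$ its \emph{size}. For supports in a fixed compact set, $\|H'-H\|_{C^2}\le C\|G\|_{C^2}$. Several maps can be inserted in succession, in consecutive parts of the box.

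\begin{lemma}\label{pert}
\begin{enumerate}
\item[(a)] Let $\psi$ be a smooth symplectic germ fixing $p$, with $D\psi(p)$ close to $I$. We can insert a map equal to $\psi$ near $p$, supported in a ball of arbitrarily small radius $r$, of size at most $C\|D\psi(p)-I\|+O(r)$.
\item[(b)] Let $|v|\ll r\le1$. We can insert a map supported in a ball of radius $r$, equal to the translation by $v$ on the concentric ball of radius $r/2$, of size at most $C|v|/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $p=0$ and write $\psi=e^B\tilde\psi$ with $D\tilde\psi(0)=I$. The smooth isotopy $z\mapsto e^{\theta B}\tilde\psi(\theta z)/\theta$ is generated by the quadratic form of $B$ plus a term $O(|z|^3)$. Cut this off at radius $r$. For (b), cut off the linear Hamiltonian $\omega(v,\cdot)$.
\end{proof}

In (a) we may also take $\chi$ supported in $|h|\le r$. As $r\to0$, we then get $\|H'-H\|_{C^2}\le C\|D\psi(p)-I\|+o(1)$, where $C$ involves only first derivatives of the flow box coordinates. This constant is therefore uniform over the smooth systems in a $C^2$-neighbourhood. This is the Hamiltonian Franks lemma of Vivier; see \cite[\S5]{BRT}.

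\section{Non-hyperbolicity \emph{versus} blenders (construction of the model)}

\begin{lemma}\label{neutral}
Every non-Anosov system is a limit of smooth systems with a section whose first return map $f$ equals, near the origin, a semisimple linear map $L$ of the following form. It preserves a splitting $E^s\oplus E^u\oplus E^c$, contracts $E^s$, expands $E^u$, and is the identity on the plane $E^c$.
\end{lemma}

\begin{proof}
By Theorem~\ref{ell} we may start from a smooth system with a $1$-elliptic orbit. By Lemma~\ref{pert}(a) we make its return map locally linear and semisimple, with a rational rotation as elliptic part. A nearby point of the elliptic plane is then periodic. Take a small section centred at that point.
\end{proof}

In the rest of this section $n\ge3$, and $m=n-2=\dim E^s=\dim E^u$. The next proof combines a volume argument in the spirit of Takens \cite{T} with the choice of boxes in Pugh's closing lemma \cite{PR}.

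\begin{lemma}\label{strong}
In Lemma~\ref{neutral} we may also require an orbit $(z_j)_{j\in\mathbb Z}$ of $f$, other than the origin, that tends to the origin along $E^u$ as $j\to-\infty$ and along $E^s$ as $j\to+\infty$.
\end{lemma}

\begin{proof}
Write $\R^{2n-2}=\bigoplus_{a\in\mathcal A}E_a$, with a Euclidean norm such that the sum is orthogonal and $|Lv|=e^a|v|$ on $E_a$. The finite set $\mathcal A$ is symmetric and contains $0$. Let $\theta$ be its minimal spacing. For large $N$ put $r_a=re^{Na^2/2}$ and
\[
B=\{|z_a|\le r_a\ \forall a\},\qquad B_\sigma=\{\sigma r_a\le|z_a|\le(1-\sigma)r_a\ \forall a\}.
\]
Let $J=\lceil N(\theta+\max\mathcal A)\rceil$, and take $r$ so small that $f=L$ on $L^jB$ for $|j|\le3J$.

An $L$-orbit meets $B$ during an interval of times, which we call a passage. Up to null sets, passages are parametrized by their last points, in $B\setminus L^{-1}B$, or by their first points, in $B\setminus LB$. These two sets have equal volume. Fix $\sigma>0$ such that the passages meeting $B_\sigma$ account for more than half of each. This choice does not depend on the $r_a$, since rescaling the $E_a$ commutes with $L$. By Poincar\'e recurrence, the first return to $B$ maps almost all of the first set into the second, injectively and preserving volume. Hence there are $p,q\in B_\sigma$ in consecutive passages of one orbit, say $q=f^l(p)$. These passages have length bounded independently of $N$, so $l>2J$ for large $N$.

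The radii of $L^jB$ are
\[
r_ae^{ja}=r\exp\Big(\tfrac N2\big(a+\tfrac jN\big)^2-\tfrac{j^2}{2N}\Big).
\]
For $a\le0$ let $I_a$ be the set of integers $j$ with $\theta/4\le a+j/N\le\theta/2$. For $j\in I_a$ the smallest radius, $\rho_j$, is the one of index $a$. Let $p_0$ be the $E^u$-component of $p$. Define $p_1,\dots,p_J=p$ by moving the component of each index $a\le0$ from $0$ to its value at $p$, in equal steps, during $I_a$. For $j\in\bigcup I_a$ the jump from $L^jp_{j-1}$ to $L^jp_j$ has length $O(\rho_j/N)$. Fix $\kappa\ll\sigma$, independent of $N$, and let $Z_j\subset L^jB$ be the ball of radius $\kappa\rho_j$ about $L^jp_j$. By Lemma~\ref{pert}(b), a map of size $O(1/N)$ supported in $Z_j$ realizes the jump. Symmetrically, at negative times, balls $Z_j'$ realize a sequence $L^jq_j$, where $q_{-J}=q$ and $q_0$ is the $E^s$-component of $q$.

It remains to check that these perturbations do not interfere. Fix a positive $a\in\mathcal A$. On $Z_j$ we have $|z_a|=e^{ja}|p_a|(1+O(\kappa/\sigma))$, and this determines $j$. For large $N$ we have $|z_a|>|z_{-a}|$ on the $Z_j$, and the reverse inequality on the $Z_j'$. So all the balls are disjoint. Extend $p_j$ to all $j\in\mathbb Z$ by constants at both ends. The same two tests show that $L^jp_j$ and $L^jp_{j-1}$ lie in no ball other than $Z_j$, and similarly for $q$. Finally, suppose $f^k(p)\in L^jB$ with $J<k<l-J$ and $|j|\le J$. Then $f^{k-j}(p)$ belongs to the passage of $p$ or of $q$. So $f^k(p)$ is $L^kp$ or $L^{k-l}q$, and these lie in no ball.

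Inserting all the translations therefore joins $p_0\in E^u$ to $q_0\in E^s$. The total size is $O(1/N)$, and the support avoids the origin.
\end{proof}

Write $z=(s,u,x,y)\in\R^m\times\R^m\times\R\times\R$, and let $e_y$ be the last basis vector. Consider the maps of the plane
\[
\phi_\pm(x,y)=\big(\tfrac34x,\ \pm1+\tfrac43(y\mp1)\big)
\]
and the map $\phi_0$ obtained by conjugating the rotation $(x,y)\mapsto(y,-x)$ by $(x,y)\mapsto(x,y+x^2)$. Thus $\phi_0(0,y)=(y,y^2)$. Each $\phi_i$ is the time-one map of a Hamiltonian flow $\phi_i^t$. Fix $R\ge100$ such that these flows keep the closed disc of radius $10$ inside the open disc of radius $R$ for $0\le t\le1$. From now on $B=\{|\cdot|<R\}\subset\R^m$.

\begin{proposition}\label{model}
Every non-Anosov system is a limit of smooth systems $H_0$ with a section and three branches $F_-,F_0,F_+$ as follows. The coordinates are Darboux up to a constant factor, and $\omega(\cdot,e_y)$ is a multiple of $dx$.
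\begin{enumerate}
\item[(i)] Near the closure of $D_i=B\times U_i^{-1}(B)\times\{|(x,y)|<10\}$,
\[
F_i(s,u,x,y)=(S_i(s),U_i(u),\phi_i(x,y)).
\]
Here $S_i$ and $U_i^{-1}$ are affine contractions, as strong as we wish, which map $B$ into $\frac12B$.
\item[(ii)] There are neighbourhoods $O_i$ of $F_i(\overline{D_i})$ such that, after its initial point, an orbit arc defining $F_j$ meets $\overline{O_i}$ only if $i=j$, and then only at its endpoint.
\end{enumerate}
\end{proposition}

By (ii), inserting a map $g$ supported in $O_i$ replaces $F_i$ by $gF_i$ and leaves the other two branches unchanged. This remains true for nearby smooth systems.

\begin{proof}
Start from Lemma~\ref{strong}. Let $T$ be the branch along the homoclinic orbit from a point $z^-$ of its negative tail to a point $z^+$ of its positive tail. We simplify $T$ by inserting germs at intermediate points of this orbit, moving $z^\pm$ along the tails when necessary (compare \cite{BD1}).

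First make $DT(E^u)$ transverse to $E^s\oplus E^c$. Taking symplectic orthogonals shows that $DT^{-1}(E^s)$ is then transverse to $E^u\oplus E^c$. After replacing $T$ by $L^kTL^k$ with $k$ large, $DT(E^u)$ is close to $E^u$ and $DT^{-1}(E^s)$ is close to $E^s$. The symplectic group acts transitively on pairs of isotropic $m$-planes that are non-degenerately paired by $\omega$, and its orbit maps are open. So there are symplectic matrices $R_\pm$ close to $I$ with
\[
R_+E^s=E^s,\quad R_+DT(E^u)=E^u,\quad R_-E^u=E^u,\quad R_-E^s=DT^{-1}(E^s).
\]
After we insert them, the new derivative $R_+DT\,R_-$ preserves $E^s$ and $E^u$, hence also $E^c$. Write the inverse of its $E^c$-block as a product of matrices close to $I$, and insert these at successive points of the positive tail. Since $L=I$ on $E^c$, the block becomes the identity. Finally, make $T$ affine near $z^-$.

Let $Q$ be a small product of balls in $E^s$, $E^u$, $E^c$, centred at $z^-$. For all large $k$, the map $L^kT$ is the first return to a neighbourhood of $Q$ on a strip that is thin in the $u$-direction. Its image is a strip that is thin in the $s$-direction, and different values of $k$ give disjoint strips. Move the origin to $z^-$ and dilate so that the three balls have radius $R$. These returns have the form $(S(s),U(u),x,y)$, with $S$ and $U^{-1}$ affine contractions of $B$ into $\frac12B$.

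Choose six of them, $\Phi_i$ and $\Phi_i'$ for $i\in\{-,0,+\}$. Near the image of $\Phi_i$ insert $\mathrm{id}\times\mathrm{id}\times\phi_i^{1/N}$, with a fixed cut-off. This has size $O(1/N)$. For the modified $\Phi_i$, put $F_i=\Phi_i'\Phi_i^N$, and let $O_i$ be a small neighbourhood of the image of $\Phi_i'$.
\end{proof}

\section{Blenders \emph{versus} shades (proof of Theorem~\ref{t1}(a))}\label{s7}

Fix $\kappa>0$ with $\kappa R\le1/100$. Let $\U$ be a small neighbourhood of the system $H_0$ of Proposition~\ref{model}; we shall shrink it finitely many times. For $H\in\U$, the derivatives of all three branches preserve and expand a fixed cone about the $u$-direction. Extend $F_\pm$ to diffeomorphisms of $\R^{2n-2}$ that differ from the affine models by compactly supported, $C^1$-small maps.

\subsection{The gap}
For $\nu\in\Omega=\{-,+\}^{\mathbb N}$, let $W_\nu$ be the set of points whose orbit under $F_{\nu_0},F_{\nu_1},\dots$ is bounded. For the model it is the plane $u=u(\nu)$, $y=y(\nu)$, where
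\[
|u(\nu)|\le R/2,\qquad y(\nu)=\tfrac14\sum_{j\ge0}\big(\tfrac34\big)^j\nu_j\in[-1,1].
\]
By the Hadamard--Perron theorem, for $H\in\U$ it is the graph of a function of $(s,x)$ that is $\kappa$-close to this constant in $C^1$. It depends continuously on $\nu$, and $F_i(W_{i\nu})=W_\nu$.

A \emph{$u$-graph} $\Delta$ is the graph of a $\kappa$-Lipschitz map $u\mapsto(s,x,y)$ defined on $\R^m$. The maps $F_\pm$ send $u$-graphs to $u$-graphs. By the contraction principle, exactly one pair of points of $\Delta$ and $W_\nu$ differ at most in the coordinate $y$. Let $\gap(\Delta,\nu)$ be the $y$-coordinate of the first minus that of the second. It is continuous in $\nu$, Lipschitz in $\Delta$ for the uniform distance, and vanishes exactly when $\Delta$ meets $W_\nu$. If $y_\Delta$ is the height of $\Delta$ over $u=0$, then
\begin{equation}\label{gap}
\gap(\Delta+ae_y,\nu)=\gap(\Delta,\nu)+a,\qquad|\gap(\Delta,\nu)-y_\Delta+y(\nu)|\le\tfrac1{10}.
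\end{equation}

\begin{lemma}\label{mono}
If $y(\nu)\ge y(\nu')+1$, then $\gap(\Delta,w\nu)<\gap(\Delta,w\nu')$ for every $u$-graph $\Delta$ and every finite word $w$.
\end{lemma}

\begin{proof}
The function $a\mapsto\gap(F_i(\Delta+ae_y),\nu)$ is continuous and vanishes only at $a=-\gap(\Delta,i\nu)$. By \eqref{gap} it equals $\frac43a+O(1)$. Hence $\gap(F_i\Delta,\nu)$ and $\gap(\Delta,i\nu)$ have the same sign.

Now translate $\Delta$ so that $\gap(\Delta,w\nu)=0$, and let $F_w$ be the composition along $w$. Then $\gap(F_w\Delta,\nu)=0$. So $\gap(F_w\Delta,\nu')>0$ by \eqref{gap}, and therefore $\gap(\Delta,w\nu')>0$.
\end{proof}

Let $P$ be the fixed point of $F_+$, and $W^u(P)$ its unstable manifold. Let $\Gamma$ be the part of $F_0(W^u(P)\cap D_0)$ over $|u|\le3R/4$, $|x|\le2$. It is the graph of a map $(u,x)\mapsto(s,y)$ that is $\kappa$-close in $C^1$ to $(\mathrm{const},x^2)$. Extend its slice $x=t$ to a $u$-graph $\Delta_t$, by radial retraction in $u$, and put
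\[
\gamma_\nu(t)=\gap(\Delta_t,\nu),\qquad\mu(\nu)=\min_{|t|\le2}\gamma_\nu(t).
\]
The gap is measured at $|u|\le R/2+\kappa$, so the extension plays no role in it. The function $\gamma_\nu$ is $C^1$, its zeros correspond to the points of $\Gamma\cap W_\nu$, and $|\gamma_\nu(t)-t^2+y(\nu)|\le1/5$. In particular $\gamma_\nu(t)>1$ for $|t|\ge3/2$.

\begin{proposition}\label{interval}
For every $H\in\U$, the function $\mu$ takes every value in $[-\frac12,\frac12]$.
\end{proposition}

\begin{proof}
We have $\mu(+^\infty)<-\frac12$ and $\mu(-^\infty)>\frac12$. Suppose the value $a$ is omitted. The sign of $\mu-a$ is then continuous and non-constant on $\Omega$, and depends on finitely many symbols. So for some word $w$ it takes opposite constant values on the cylinders $[w+]$ and $[w-]$. But $y(\pm^\infty)=\pm1$, $y({-}{+}^\infty)=\frac12$ and $y({+}{-}^\infty)=-\frac12$. Lemma~\ref{mono} gives
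\[
\mu(w{+}{+}^\infty)<\mu(w{-}{-}^\infty),\qquad\mu(w{-}{+}^\infty)<\mu(w{+}{-}^\infty),
\]
a contradiction.
\end{proof}

\subsection{Failure of the three properties}
Let $p\in\Gamma$ and $p'\in W_\nu$ be the pair defining $\gamma_\nu(t)$, with $|t|\le3/2$. The past of $p$ has itinerary $\cdots{+}{+}0$, and the future of $p'$ has itinerary $\nu$. These half-orbits stay in the interiors of the compact sets
\[
K_i=\{|s|\le3R/4,\ |U_i(u)|\le3R/4,\ |(x,y)|\le5\}\subset D_i,
\]
so they are orbits of the flow. Apply Lemma~\ref{track} to these sets with a small $\eta$. This fixes $\eps$ and $\U$, and gives the following.

\begin{enumerate}
\item[$(*)$] Let $H,H'\in\U$, and let $p,p'$ be as above for $H'$. Suppose that a reparametrized orbit of $H$ is $\eps$-close to $X_{H'}^t(p)$ for $t\le0$ and to $X_{H'}^t(p')$ for $t\ge0$. Then $\mu^H(\nu)\le0$.
\end{enumerate}

Indeed, its crossing near $p$ has bounded past with itinerary $\cdots{+}{+}0$, and bounded future with itinerary $\nu$. So that crossing belongs to $\Gamma\cap W_\nu$ for $H$.

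Now fix $H\in\U$.

\smallskip\noindent\emph{Shadowing.}
Choose $\nu$ with $\mu(\nu)=1/k$, and take $p,p'$ at a minimum of $\gamma_\nu$. Then $|p-p'|=1/k$. Given $\delta$ and $T$, the past of $p$ followed by the future of $p'$ is a $(\delta,T)$-pseudo-orbit for large $k$. By $(*)$ it is not $\eps$-shadowed.

\smallskip\noindent\emph{Topological stability.}
By \eqref{ins} there is a smooth function $\psi$, supported in the flow box over $O_0$, such that $H_0+a\psi$ inserts the translation by $ae_y$ on $F_0(\overline{D_0})$ for small $a$. For $H+a\psi$ the branches $F_\pm$ do not depend on $a$. The derivative $\partial_aF_0$ depends continuously on $H$ in the $C^2$-topology, so it is as close to $e_y$ as we like if $\U$ was chosen small. Since the gap is Lipschitz, we obtain
\[
\mu^{H+a\psi}(\nu)\le\mu^H(\nu)+a/2\qquad\text{for small }a<0\text{ and all }\nu.
\]
Take $\mu^H(\nu)=1/k$ and $H'=H-2\psi/k$. For $H'$ the function $\gamma_\nu$ has a zero, which gives a point $p=p'$. If $H$ were topologically stable, then for large $k$ a semiconjugacy would send the orbit of $p$ to an orbit of $H$ that contradicts $(*)$.

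\smallskip\noindent\emph{Expansiveness.}
Choose $\nu^k$ with $\mu(\nu^k)=-1/k$, attained at $t_k$. We may assume that $\nu^k\to\nu$ and $t_k\to t_*$. Then $\gamma_\nu\ge0$ and $\gamma_\nu(t_*)=0$. If $t_*$ is not an isolated zero, $\gamma_\nu$ has arbitrarily close pairs of zeros. Otherwise $\gamma_\nu(t_*\pm r)>0$ for small $r>0$, and $\gamma_{\nu^k}$ has two zeros in $(t_*-r,t_*+r)$ for large $k$.

In both cases we find arbitrarily close distinct points that lie on $\Gamma$ and on one leaf $W_{\nu'}$. Their forward and backward iterates approach each other exponentially, with uniform constants. After we match crossing times, their orbits stay arbitrarily close. Both points lie in $\Sigma$, so they are not joined by a short orbit arc. Hence $H$ is not expansive. \qed

\section{Weak specification (proof of Theorem~\ref{t1}(b))}

We keep $\U$ and $\eps$ from Section~\ref{s7}. It is essential that $\eps$ does not depend on the system.

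\begin{proposition}\label{spec}
For a dense set of $H\in\U$ there is a periodic point $q$ for which no $z\in\E$ and $K>0$ satisfy
\begin{equation}\label{follow}
d(X_H^{-t}(z),X_H^{-t}(P))\le\eps,\quad d(X_H^{K+t}(z),X_H^t(q))\le\eps\qquad\text{for all }t\ge0.
\end{equation}
\end{proposition}

This implies the theorem. Let $\mathcal Z_K$ be the set of systems in $\U$ for which the spacing $K\in\mathbb N$ works for $\eps$. Suppose $H\in\U$ lies in the closure of $\mathcal Z_K$. Passing to the limit first in the system and then in the length of the arcs, we solve \eqref{follow} for every $q$. So each $\mathcal Z_K$ is nowhere dense.

\begin{proof}[Proof of Proposition~\ref{spec}]
Start with a smooth $H\in\U$. All the perturbations below can be made arbitrarily small.

\smallskip\noindent\emph{Step 1: an isolated segment of tangency.}
By Lemma~\ref{pert}(a), applied in $O_+$, we make $F_+$ equal near $P$ to an affine map $\bar F$. Let $\Pi^s,\Pi^u$ be the stable and unstable affine planes of $\bar F$. By Proposition~\ref{interval} and continuity, there is $\nu=w{+}^\infty$ with $|\mu(\nu)|$ as small as we like. Inserting a translation in $O_0$, we get $\mu(\nu)=0$. Translate the coordinates so that the origin is a point of $\Gamma\cap W_\nu$. Then $\gamma_\nu\ge0$ and $\gamma_\nu(0)=\gamma_\nu'(0)=0$.

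Put $T_1=F_0F_+^k$ and $T_2=F_+^kF_w$, with $k$ so large that $T_1^{-1}(0)$ and $T_2(0)$ are very close to $P$. Let $\bar T_1,\bar T_2$ be their affine parts along this homoclinic orbit. Lemma~\ref{pert}(a) gives maps $g_1,g_2$ of arbitrarily small size, tangent to the identity at $0$, such that $g_1T_1=\bar T_1$ near $T_1^{-1}(0)$ and $T_2g_2=\bar T_2$ near $0$.

Near $0$, the graphs $\Gamma'=g_1\Gamma$ and $W'=g_2^{-1}W_\nu$ coincide with the planes $\bar\Gamma=\bar T_1\Pi^u$ and $\bar W=\bar T_2^{-1}\Pi^s$. Let $\tilde\gamma$ be the gap function of $\Gamma'$ and $W'$. Near $0$ it is affine and has the same $1$-jet as $\gamma_\nu$, so it vanishes there. Thus $\bar\Gamma\cap\bar W$ is a line, parametrized by $x$. Also $\tilde\gamma$ is $C^1$-close to $\gamma_\nu$, so $\tilde\gamma(t)\ge-\zeta|t|$ with $\zeta$ arbitrarily small.

For small $r>0$, choose a smooth function $V\ge0$ with $|V'|\le3\zeta$, such that both $V$ and $\tilde\gamma+V$ vanish exactly on $[-r,r]$. Write $\Theta_\varphi(z)=z+\varphi(x)e_y$. Then
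\begin{equation}\label{segment}
\Theta_V\Gamma'\cap W'=I:=\bar\Gamma\cap\bar W\cap\{|x|\le r\}.
\end{equation}
We take $r$ so small that the identities $g_1T_1=\bar T_1$ and $T_2g_2=\bar T_2$ hold near $\bar T_1^{-1}I$ and $I$, respectively.

\smallskip\noindent\emph{Step 2: a segment of closed orbits.}
Let $R_N=\bar T_1\bar F^N\bar T_2$. As $N\to\infty$, the graph of $\bar F^N$ converges to $\Pi^s\times\Pi^u$, so the graph of $R_N$ converges to $\bar W\times\bar\Gamma$. Consider the $2n-2$ affine equations
\[
z-z'\in\R e_y,\qquad x(z)=t.
\]
They have a unique solution $(z,z')\in\bar W\times\bar\Gamma$, and it satisfies $z=z'$. For large $N$ they therefore have a unique solution $(z_N(t),R_Nz_N(t))$ on the graph of $R_N$. Moreover
\[
z_N(t)-R_Nz_N(t)=\ell_N(t)e_y,
\]
where $\ell_N$ is affine and tends to $0$. The fixed set of the affine symplectic map $A=\Theta_{\ell_N}R_N$ is exactly the line $z_N(\R)$. The segment $I_N=z_N([-r,r])$ tends to $I$.

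Put $\varphi=\ell_N+V$. The shear $\Theta_\varphi$ is generated by a primitive of $-\varphi$, so after a cut-off in $O_0$ it has size $O(\|\varphi\|_{C^1})$. Replace $F_0$ by $g_2\Theta_\varphi g_1F_0$. After conjugation by $g_2$, the branch along the word $w_N=w{+}^{2k+N}0$ is
\[
\Psi=\Theta_\varphi\,g_1T_1\,F_+^N\,T_2g_2.
\]
An orbit segment of $F_+$ or of $\bar F$ that begins and ends close to $P$ remains close to $P$, by hyperbolicity. So there is a neighbourhood $Y$ of $I$, independent of $N$, such that
\[
\Psi(z)=\Theta_VA(z)\quad\text{whenever $z$ and one of these two images lie in }Y.
\]
In particular $I_N$ consists of fixed points of $\Psi$. For large $N$ their orbits visit the sets $K_i$ according to the word $w_N$.

Suppose an orbit $\eps$-follows the closed orbit of $q\in I_N$ in the future. By Lemma~\ref{track} it gives a forward $\Psi$-orbit $(z_j)$ that is $\eta$-close to $q$. For $j\ge1$, the point $z_j$ has a bounded past with itinerary ${+}^N0$ and a bounded future with itinerary $w{+}^N$. As $N\to\infty$, such points can accumulate only on the set \eqref{segment}. Fix $N$ so large that they all lie in a compact subset of $Y$. Then $z_{j+1}=\Theta_VA(z_j)$ for $j\ge1$.

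\smallskip\noindent\emph{Step 3: the sequence $(z_j)$ converges.}
The matrix $DA$ is conjugate to a product of derivatives of branches, so it expands an invariant $m$-dimensional cone. Being symplectic, it has $m$ eigenvalues outside the unit circle and $m$ inside. It fixes $v=dz_N/dt$, so the remaining two eigenvalues equal $1$. We have $dx(v)=1$. Complete $v$ to a basis of the generalized eigenspace by a vector $v'$ with $dx(v')=0$. Rescale $\omega$ so that $\omega(\cdot,e_y)=dx$, and put
\[
\lambda(z)=\omega(v,z-z_N(0)),\qquad\xi(z)=\omega(v',z-z_N(0)).
\]
Since $A$ is symplectic, $\lambda\circ A=\lambda$ and $\xi\circ A=\xi+c\lambda$ for a constant $c$. Hence
\[
\lambda(z_{j+1})=\lambda(z_j)+V(x(z_{j+1})),\qquad\xi(z_{j+1})=\xi(z_j)+c\lambda(z_j).
\]
The bounded sequence $\lambda(z_j)$ is non-decreasing. So it converges, and $V(x(z_j))\to0$. It also has constant sign eventually, so $\xi(z_j)$ is eventually monotone and converges too.

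The limit set of $(z_j)$ is thus compact, $A$-invariant and contained in $\{|x|\le r\}$. It lies in the centre plane of $A$, on which $(\lambda,\xi)$ are coordinates. Therefore it is a single point of $I_N$.

\smallskip\noindent\emph{Step 4: the period selects the limit.}
Let $\tau$ be the return time of $\Psi$. We may assume that $\tau$ is not constant on $I_N$. Otherwise multiply $H-e$ by a smooth function close to $1$ that changes only some of these periods. This does not change the orbits. By Sard's theorem, choose $q\in I_N$ such that $\tau(q)$ is a regular value of $\tau|_{I_N}$, different from its values at the endpoints. Only finitely many points $q_1,\dots,q_l$ of $I_N$ have this period, and all are interior.

Suppose $z$ satisfies \eqref{follow}. No reparametrization is allowed there, so Lemma~\ref{track} shows that the partial sums of $\sum_j(\tau(z_j)-\tau(q))$ are bounded. Hence the limit of $(z_j)$ is some $q_i$. Near $q_i$ we have $\Psi=A$. So $z_j$ eventually lies in the strong stable plane of $q_i$, which has dimension $m$. The first inequality in \eqref{follow} puts the orbit of $z$ on $W^u(P)$, which has dimension $m+1$ in $\Sigma$.

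\smallskip\noindent\emph{Step 5: transversality.}
The orbit arcs with itinerary $w_N$ end in $O_0$, which the closed orbit of $P$ does not meet. By compactness they stay at a positive distance from that orbit. Choose a fundamental domain of $W^u(P)$ much closer to $P$ than these arcs. Small insertions supported near it do not affect the branch $\Psi$ or its return time, so the conclusion of Step 4 persists.

Every orbit in $W^u(P)$ other than that of $P$ crosses this domain, where it can be displaced in every direction. The parametric transversality theorem, applied as in the Kupka--Smale theorem \cite{R}, gives an arbitrarily small such insertion that makes $W^u(P)$ transverse to the strong stable manifolds of all the $q_i$. As $m+(m+1)<2m+2=\dim\Sigma$, these manifolds are then disjoint from $W^u(P)$. So \eqref{follow} has no solution.
\end{proof}

\section{Two degrees of freedom (proof of Theorem~\ref{t2})}

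For $n=2$, Lemma~\ref{neutral} gives a disc $\Sigma$ on which the first return is the identity. Insert a small-time map of a compactly supported Hamiltonian that has a non-degenerate centre and a saddle with a homoclinic loop. The return map now has an elliptic fixed point $q$, and a saddle $p$ with positive eigenvalues and a homoclinic loop in $\Sigma$. Insert a small rotation at one point of the loop, with very small support, to create a transverse homoclinic point. Elsewhere the invariant curves of $p$ still share an arc.

\begin{proof}[Proof of (c)]
Take coordinates near a point of the shared arc in which $W^s(p)=\{y=0\}$. Insert a small shear so that $W^u(p)$ contains an arc $\Gamma=\{y=ax^2,\ |x|\le r\}$, with $a>0$. Call this system $(H_0,e_0)$. For nearby systems, let $\mu(H,e)$ be the minimum height of $\Gamma$ above $W^s(p)$. It is continuous, and $\mu(H_0,\cdot)$ is smooth because the minimum is non-degenerate.

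Let $\psi$ be the term in \eqref{ins} that inserts a vertical translation near $\Gamma$. Adding $b(H_0-e_0)\psi$ to $H_0$ keeps $\mu(H_0,e_0)=0$ and changes $\partial_e\mu$ by $b+O(b^2)$. So we may assume that $\partial_e\mu\ne0$. There is then a neighbourhood $\U$ of $(H_0,e_0)$ such that, for $(H,e)\in\U$, we have $\mu(H,e')=0$ for some $e'$ with $|e'-e|<\delta$.

At this energy $\Gamma$ touches $W^s(p)$ at an interior point $z$, and has no point below it. Take $z'$ just below $z$, and follow the past of $z$ by the future of $z'$. This pseudo-orbit passes by $p$ and leaves along one branch of $W^u(p)$. By Lemma~\ref{track}, for a small $\eps$ independent of $z'$, an $\eps$-shadowing orbit would cross $\Gamma$ and make the same returns. But the orbits through $\Gamma$ stay on $W^s(p)$ or on its other side. So shadowing fails.
\end{proof}

We shrink $\U$ so that $p$, $q$ and the transverse homoclinic point persist.

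\begin{proof}[Proof of (a)]
By \cite{IM,Pa}, the stable and unstable sets of a non-singular expansive flow on a closed $3$-manifold form two transverse singular foliations. Their singularities are finitely many closed orbits, each with at least three prongs. They induce transverse singular foliations on $\Sigma$, for which $W^s(p)$ and $W^u(p)$ are regular leaves.

The homoclinic point yields a Jordan curve in $\Sigma$ made of one stable arc and one unstable arc. Apply the Euler--Poincar\'e formula to the disc that it bounds. Each of the two corners contributes at most $1/4$, and a singularity with $k\ge3$ prongs contributes $1-k/2<0$. The sum cannot equal $1$, so the system is not expansive.
\end{proof}

\begin{proof}[Proof of (b)]
We count homoclinic orbits, much as Kaloshin \cite{Ka} counts periodic ones. Let $\mathcal O_H$ be the closed orbit through $p$. Shrinking $\U$, choose open neighbourhoods $Y\Subset Y'$ of all the $\mathcal O_H$, such that a half-orbit contained in $\overline{Y'}$ lies in the local stable or unstable manifold of $\mathcal O_H$. Let $N_H(T,Y)$ be the number of transverse homoclinic orbits of $\mathcal O_H$ that have a point $z$ with $X_H^t(z)\in Y$ for all $t\notin(0,T)$. This number is lower semicontinuous in $H$. Take a sequence $(H_j)$ dense in $\U$ and satisfying Theorem~\ref{gen}(1). By transversality and compactness, each $N_{H_j}(T,Y')$ is finite.

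Suppose $H\in\U$ is topologically stable. For any small $\eps$, some $H_j$ is semiconjugate to $H$ by a map $h$ that is $\eps$-close to the identity. Orbit arcs of $H_j$ of unit duration have diameter at least $3\eps$. So $\tau(z',t+1)-\tau(z',t)$ is bounded below by a positive constant. If $z$ is a point as above and $h(z')=z$, then $X_{H_j}^t(z')\in Y'$ for $t\notin(0,C(T+1))$, where $C\in\mathbb N$ does not depend on $z$ or $T$. The orbit of $z'$ is not closed, since its image is not. Thus it is homoclinic, and distinct orbits of $H$ give distinct orbits of $H_j$. Hence $H$ belongs to one of the countably many relatively closed sets
\[
\mathcal Z_{j,C}=\{H\in\U:\ N_H(T,Y)\le N_{H_j}(C(T+1),Y')\text{ for all }T\}.
\]

We show that each of them has empty interior. Take a system as in Theorem~\ref{gen}(2) in a given open subset of $\U$. By the remark after Lemma~\ref{pert}, there is $\theta_0>0$ such that, for all sufficiently close smooth systems, we can insert rotations of angle at most $\theta_0$ near $q$ without leaving this subset. Angles are measured in coordinates in which the derivative at $q$ is a rotation. Fix $k$ with $k\theta_0>2\pi$.

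Some transverse homoclinic orbit of $\mathcal O_H$ makes $k$ consecutive returns as close to $q$ as we like, and it persists when we smooth the system. Insert the rotation of angle $\theta$ at each of these $k$ points. As $\theta$ goes from $0$ to $\theta_0$, the unstable direction after the last point turns by more than $\pi$. So for some $\theta$ the homoclinic orbit is a tangency.

By Lemma~\ref{pert}(a) we can then make the two invariant curves share a short arc. All the orbits through this arc satisfy the condition in the definition of $N_H(T,Y)$ with a common $T$, apart from transversality. An arbitrarily small shear produces as many transverse intersections in the arc as we wish. The resulting system is outside $\mathcal Z_{j,C}$.
\end{proof}

\end{document}
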